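# A Short Construction of an Oracle with no UP-Complete Sets, but NP = PSPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dingel, Egidy, and Glaßer showed that, relative to some oracle, NP = PSPACE holds and UP has no many-one complete sets. We give a simpler, self-contained proof. A single rule performs both the coding and the diagonalization, and its correctness rests on one counting claim. Repeated use of the rule improves the collapse to ZPP = PSPACE.

## 1 Introduction

The oracle studied here bears on the following open conjectures.

| Name | Conjecture |
|---|---|
| $\mathsf{UP}$ | No set is many-one complete for UP [HH88]. |
| $\mathsf{CON}$ | No proof system for TAUT is p-optimal [KP89]. |
| $\mathsf{CON}^{\mathsf N}$ | No proof system for TAUT is optimal [KP89]. |
| $\mathsf{SAT}$ | No proof system for SAT is p-optimal [KP89]. |
| $\mathsf{TFNP}$ | No problem is many-one complete for TFNP [MP91]. |

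**Pudlák's program.** Pudlák [Pud17] asked which implications between such conjectures have relativizable proofs. For instance, $\mathsf{UP}$ implies $\mathsf{CON}$ [KMT03]. Dingel, Egidy, and Glaßer [DEG24] refuted several other implications with one oracle, relative to which $\mathsf{UP}$ holds although NP = PSPACE.

**Oracles for UP.** Hartmanis and Hemachandra [HH88] gave an oracle for the conjecture $\mathsf{UP}$, and Ogiwara and Hemachandra [OH93] gave one for UP ≠ NP = PSPACE. The obstacle to combining them is that the coding of PSPACE must continue after each diagonalization, at lengths that the defeated machine can still query. The only proof of the combined statement known to us is that of [DEG24].

### Our Contribution

**1. A proof with one rule and one invariant.** We follow a computation through its number of accepting paths, capped at 2. Every large set of words has a nonempty subset whose insertion into the oracle either makes this number 2, or consists of one word and leaves the number unchanged. We insert only such subsets. The number therefore stays constant unless the machine becomes ambiguous for good, so coding cannot spoil a diagonalization.

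The proof in [DEG24] uses three procedures and three existence claims. It shows by separate arguments that acceptance and rejection survive the coding. Here these parts become one rule (Definition 7), one claim (Claim 8), and the invariant just described. Witness words and code words also share one format, so we need neither tower-spaced levels nor length estimates relating two formats.

**2. Relation to earlier work.** The overall strategy is that of [DEG24], which extends [HH88]. One codes by making blocks of words nonempty, gives each machine its own witness language, and makes the machine ambiguous whenever an insertion cannot be hidden from it. The count of pairs in Claim 8 is a standard device, sometimes called the party lemma (cf. [CGH+89]). Coding without disturbing a path count is reminiscent of Beigel, Buhrman, and Fortnow [BBF98], who do this for parities. What we add is the capped count as an invariant that turns coding and diagonalization into the same operation. The proof uses no result from these papers.

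**3. A stronger collapse.** The rule can be applied any number of times within a block. This gives ZPP = PSPACE without a further combinatorial argument (Corollary 12).

## 2 Preliminaries

### 2.1 Basic Definitions and Notations

**Words.** Let $\Sigma=\{0,1\}$. Words are ordered by length, and lexicographically within each length. Let $\langle\cdot,\cdot,\cdot\rangle$ be an injective, polynomial-time computable encoding of triples that is at least as long as each component.

**Machines and classes.** A nondeterministic machine is *unambiguous* if it has at most one accepting path on every input. The class $\mathrm{UP}^B$ consists of the sets accepted by unambiguous polynomial-time machines with oracle $B$. As in [DEG24], space bounds include the oracle tape, and many-one reductions may query the oracle.

We fix standard enumerations of

- the nondeterministic polynomial-time oracle machines $N_1,N_2,\dots$,
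- the polynomial-time oracle transducers $F_1,F_2,\dots$, and
- the deterministic oracle machines $D_1,D_2,\dots$.

The $N_i$ and $F_j$ are clocked, so their time bounds do not depend on the oracle. For every $B$, each set in $\mathrm{UP}^B$ is accepted by an unambiguous $N_i^B$, and each function in $\mathrm{FP}^B$ is computed by some $F_j^B$.

**Paths.** We write $Q(\pi)$ for the set of words queried on a computation path $\pi$. An accepting path remains an accepting path if the oracle is changed only outside $Q(\pi)$.

### 2.2 Notions for the Oracle Construction

**Tools for UP.**

**Definition 1 (Blocks and witness languages).** The *block* of a nonempty word $x$ is $R_x=\{xw \mid w\in\Sigma^{|x|}\}$. For $i\ge 0$ and an oracle $B$, let
$$T_i=1^i0\Sigma^*\qquad\text{and}\qquad W_i^B=\{x\in T_i\mid B\cap R_x\neq\emptyset\}.$$

The blocks are pairwise disjoint, and so are the sets $T_i$. Guessing a word of $R_x$ and querying it shows that $W_i^B\in\mathrm{NP}^B$. If $|B\cap R_x|\le 1$ for all $x\in T_i$, the same machine shows that $W_i^B\in\mathrm{UP}^B$.

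**Tools for NP = PSPACE.** We reserve $T_0$ for coding the following set.

**Definition 2 (Coding set).** $K^B=\{0\langle e,u,0^s\rangle \mid D_e^B \text{ accepts } u \text{ within space } s\}\subseteq T_0$.

**Observation 3.** The set $K^B$ is many-one hard for $\mathrm{PSPACE}^B$. Whether $x\in K^B$ depends only on the words of $B$ that have length at most $|x|$.

*Proof.* If $D_e^B$ decides $L$ in polynomial space $p$, then $u\mapsto 0\langle e,u,0^{p(|u|)}\rangle$ reduces $L$ to $K^B$. For $x=0\langle e,u,0^s\rangle$, a computation within space $s$ queries only words of length at most $s\le|x|$. ∎

**Goals of the construction.**

**Definition 4 (Desired properties of $\Phi$).**

- **P1.** The sets $K^\Phi$ and $W_0^\Phi$ differ in only finitely many words.
- **P2.** If $i\ge1$ and $N_i^\Phi$ is unambiguous, then $W_i^\Phi\in\mathrm{UP}^\Phi$ and no $F_j^\Phi$ reduces $W_i^\Phi$ to $L(N_i^\Phi)$.

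**Lemma 5.** P1 implies $\mathrm{NP}^\Phi=\mathrm{PSPACE}^\Phi$. P2 implies that $\mathrm{UP}^\Phi$ has no many-one complete set.

*Proof.* P1 puts the $\mathrm{PSPACE}^\Phi$-hard set $K^\Phi$ into $\mathrm{NP}^\Phi$, and $\mathrm{NP}^\Phi\subseteq\mathrm{PSPACE}^\Phi$ always holds. Every set in $\mathrm{UP}^\Phi$ equals $L(N_i^\Phi)$ for an unambiguous $N_i^\Phi$, and by P2 the set $W_i^\Phi$ shows that it is not complete. ∎

**Stages.** Let $(i_1,j_1),(i_2,j_2),\dots$ list all pairs of positive integers. Let $M_k$ be the machine that applies $F_{j_k}$ to its input and runs $N_{i_k}$ on the result. Let $q_k(n)\geq n$ be a polynomial bound on its running time for all oracles.

Put $d_0=0$. For $k=1,2,\dots$, choose a *test word* $t_k\in T_{i_k}$ so long that, with $d_k=q_k(|t_k|)$,
$$|t_k|>d_{k-1}\qquad\text{and}\qquad 2^{|t_k|}>2d_k. \tag{1}$$
Then $t_1<t_2<\cdots$. *Stage $k$* consists of the words $x$ with $t_k\le x<t_{k+1}$.

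## 3 Oracle Construction

**Construction of $\Phi$.** Stage $k$ begins by filling the block of $t_k$ if and only if $M_k$ currently rejects $t_k$. The rest of the stage codes $K$. For both purposes we insert sets of the following kind.

**Definition 6 (Capped count and safe sets).** For an oracle $B$, let
$$c_k(B)=\min\{2,\ \text{number of accepting paths of } M_k^B \text{ on } t_k\}.$$
A nonempty set $S$ of words is *$k$-safe for $B$* if

- $c_k(B\cup S)=2$, or
- $|S|=1$ and $c_k(B\cup S)=c_k(B)$.

**Definition 7 (Oracle construction).** Start with $B=\emptyset$ and go through the words $x\ge t_1$ in increasing order. If $x$ belongs to stage $k$, then *step $x$* applies the following rule.

> If $x\in K^B$, or if $x=t_k$ and $c_k(B)=0$, then add to $B$ a subset of $R_x$ that is $k$-safe for $B$.

Let $\Phi$ be the set of all words that are ever added.

For $x$ in stage $k$, (1) gives $|R_x|=2^{|x|}>2d_k$. So the next claim shows that the rule can always be carried out.

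**Claim 8 (Safe sets exist).** For every oracle $B$, every finite set $R$ of more than $2d_k$ words has a subset that is $k$-safe for $B$.

*Proof.* Write $c=c_k$ and $d=d_k$. All paths below are paths of $M_k$ on $t_k$, so each queries at most $d$ words.

Suppose $c(B)\ge1$. Fix $c(B)$ accepting paths relative to $B$. Together they query at most $2d$ words, so some $y\in R$ is queried by none of them. These paths survive the insertion of $y$, so $c(B\cup\{y\})$ equals $c(B)$ or $2$. Hence $\{y\}$ is safe.

Suppose $c(B)=0$. If $c(B\cup\{y\})=0$ for some $y\in R$, then $\{y\}$ is safe. Otherwise choose, for every $y\in R$, an accepting path $\pi_y$ relative to $B\cup\{y\}$. Since $c(B)=0$, we have $y\in Q(\pi_y)$.

Among the $|R|^2$ pairs $(y,z)\in R\times R$, at most $d|R|$ satisfy $z\in Q(\pi_y)$, and at most $d|R|$ satisfy $y\in Q(\pi_z)$. As $2d<|R|$, some pair satisfies neither. For this pair, $\pi_y$ and $\pi_z$ are both accepting paths relative to $B\cup\{y,z\}$. They are distinct, because $\pi_y$ queries $y$ and $\pi_z$ does not. So $c(B\cup\{y,z\})=2$, and $\{y,z\}$ is safe. ∎

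**Proving the Properties.** Note that only step $x$ can add words to $R_x$. All words added in step $x$ or later have length at least $2|x|$.

**Lemma 9.** $\Phi$ satisfies P1.

*Proof.* Both sets in P1 are contained in $T_0$. Let $x\in T_0$ with $x\ge t_1$, and let $B$ be the oracle just before step $x$. Since $x$ is not a test word, the rule gives
$$x\in W_0^\Phi\iff x\in K^B.$$
All words in $\Phi\setminus B$ are longer than $x$. By Observation 3, $x\in K^B$ holds if and only if $x\in K^\Phi$. Thus the two sets can differ only in the finitely many words below $t_1$. ∎

**Lemma 10.** $\Phi$ satisfies P2.

*Proof.* Let $N_i^\Phi$ be unambiguous, and consider any stage $k$ with $i_k=i$. Then $c_k(\Phi)\le1$.

Each insertion in stage $k$ leaves $c_k$ unchanged or sets it to 2, so the value 2 is never left once it is reached. Later stages do not affect $c_k$, since by (1) they add only words longer than $d_k$. As $c_k(\Phi)\ne2$, it follows that $c_k$ has the constant value $c_k(\Phi)$ from the start of stage $k$ on.

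Now look at step $t_k$, and note that $t_k\notin T_0$. If $c_k(\Phi)=1$, the step adds nothing. If $c_k(\Phi)=0$, it adds a safe set that does not make the count 2, hence a single word. In both cases
$$|\Phi\cap R_{t_k}|=1-c_k(\Phi). \tag{2}$$

The block of every word in $T_i$ that is not a test word stays empty. So (2) shows that $|\Phi\cap R_x|\le1$ for all $x\in T_i$, and therefore $W_i^\Phi\in\mathrm{UP}^\Phi$.

Finally, given $j$, take the $k$ with $(i_k,j_k)=(i,j)$. By (2),
$$t_k\in W_i^\Phi\iff c_k(\Phi)=0\iff F_j^\Phi(t_k)\notin L(N_i^\Phi).$$
Hence $F_j^\Phi$ does not reduce $W_i^\Phi$ to $L(N_i^\Phi)$. ∎

## 4 Conclusion

We have reproved the main theorem of [DEG24].

**Theorem 11.** There is an oracle $\Phi$ such that $\mathrm{NP}^\Phi=\mathrm{PSPACE}^\Phi$ and no set is many-one complete for $\mathrm{UP}^\Phi$, even if reductions may query $\Phi$.

*Proof.* Combine Lemmas 5, 9, and 10. ∎

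The consequences for Pudlák's program in [DEG24, Section 4] are derived from these two properties alone. In particular, relative to $\Phi$ the conjectures $\mathsf{UP}$, $\mathsf{CON}$, and $\mathsf{SAT}$ hold, while $\mathsf{CON}^{\mathsf N}$ and $\mathsf{TFNP}$ fail.

The invariant does not depend on the number of insertions, which yields the following strengthening.

**Corollary 12.** There is an oracle relative to which ZPP = PSPACE and UP has no many-one complete sets.

*Proof.* Require $2^{|t_k|}>4d_k$ in (1). When step $x$ of stage $k$ finds $x\in K^B$, let it repeatedly add a subset of $R_x\setminus B$ that is $k$-safe for the current $B$, until $B$ contains at least half of $R_x$. As long as this goal is not reached, $|R_x\setminus B|>2^{|x|-1}>2d_k$, so Claim 8 applies. The proofs of Lemmas 9 and 10 are unchanged.

For all $x\in T_0$ with $x\ge t_1$, the resulting oracle $\Phi$ contains at least half of $R_x$ if $x\in K^\Phi$, and no word of $R_x$ otherwise. Querying a random word of $R_x$ shows that $K^\Phi\in\mathrm{RP}^\Phi$. Hence $\mathrm{RP}^\Phi=\mathrm{PSPACE}^\Phi$. This class is closed under complement, so it equals $\mathrm{RP}^\Phi\cap\mathrm{coRP}^\Phi=\mathrm{ZPP}^\Phi$. ∎
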